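\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bU}{{\mathbf U}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\B}{{\mathbb B}}
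\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\wt}{\widetilde}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1
\end{smallmatrix}\right]}

\begin{document}

\title[Unitary functional models on the ball]{Unitary functional models
for Drury--Arveson multipliers and a complete invariant for commuting
row contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Bolotnikov showed that a contractive multiplier $S$ of the
Drury--Arveson space has weakly unitary closely connected realizations,
modeled on its Agler decompositions. In $d\ge2$ variables we prove a
dichotomy. If $S$ is column extreme, then the decomposition and the
realization are unique, and the realization is unitary exactly when an
explicit defect space vanishes. Otherwise $S$ has a continuum of Agler
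decompositions whose functional models are unitary and contain no free
parameter. We then show that the characteristic function together with
its Agler decomposition is a complete unitary invariant for \emph{every}
commutative row contraction; their first-order jets at the origin already
suffice. Finally, we characterize the characteristic functions of
commutative row contractions, up to zero columns, by a matrix von Neumann
inequality, and we describe all commutative row contractions with a given
characteristic function.
\end{abstract}

\subjclass{47A13, 47A45, 47A48}
\keywords{Drury--Arveson space, Agler decomposition, unitary realization,
column extreme multiplier, characteristic function}

\maketitle

\section{Introduction}\label{S:Intro}

All Hilbert spaces below are separable, $\cL(\cU,\cY)$ denotes the bounded
operators from $\cU$ to $\cY$, and $\bigvee$ denotes closed linear span. A
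holomorphic function $S$ on the unit disk whose values are contractions in
$\cL(\cU,\cY)$ can be written as $S(z)=D+zC(I-zA)^{-1}B$, where
$\sbm{A&B\\C&D}$ is a contraction from $\cX\oplus\cU$ to $\cX\oplus\cY$.
Such a realization is called closely connected if the ranges of the
operators $A^{*n}C^*$ and $A^nB$ span $\cX$. The following result goes
back to de Branges, Rovnyak and Shulman \cite{dBR,dBS}.

\begin{theorem}\label{T:disk}
Every such $S$ has a closely connected unitary realization. It is unique
up to unitary equivalence, and it can be modeled on a two-component
reproducing kernel Hilbert space determined by $S$.
\end{theorem}

One consequence is the theorem of Sz.-Nagy and Foias \cite{NF} that a
completely nonunitary contraction is determined by its characteristic
function. Our aim is to find out exactly how much of Theorem \ref{T:disk},
and of this consequence, holds on the unit ball $\B^d$ of $\C^d$. \emph{We
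assume throughout that $2\le d<\infty$.}

Let $\cH_\cY(k_d)$ be the $\cY$-valued Drury--Arveson space, with kernel
$(1-\langle z,\zeta\rangle)^{-1}I_\cY$. The Schur class $\cS_d(\cU,\cY)$
of contractive multipliers from $\cH_\cU(k_d)$ to $\cH_\cY(k_d)$ consists
of the functions $S$ for which the kernel
\[
K_S(z,\zeta)=\frac{I_\cY-S(z)S(\zeta)^*}{1-\langle z,\zeta\rangle}
\]
is positive. The associated space $\cH(K_S)$ is contractively contained in
$\cH_\cY(k_d)$. Write $Z(z)=[z_1I\ \cdots\ z_dI]$ on any Hilbert space
$\cX$, and let $\cI_j\colon\cX\to\cX^d$ be the inclusion of the $j$-th
summand. A \emph{colligation} is a contraction
\[
\bU=\begin{bmatrix}A&B\\C&D\end{bmatrix}\colon
\begin{bmatrix}\cX\\\cU\end{bmatrix}\to
\begin{bmatrix}\cX^d\\\cY\end{bmatrix},
\qquad A_j=\cI_j^*A,\quad B_j=\cI_j^*B.
\]
We attach to it the functions
\[
H(z)=C(I-Z(z)A)^{-1},\quad G(z)=(I-AZ(z))^{-1}B,\quad F(z)=Z(z)G(z),
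\]
and $G_j=\cI_j^*G$, and we say that $\bU$ \emph{realizes} $S(z)=D+CF(z)$.
Every function so realized belongs to $\cS_d(\cU,\cY)$, and every member
of $\cS_d(\cU,\cY)$ has a unitary realization \cite{BTV}. Directly from
the definitions,
\begin{equation}\label{traj}
\bU\begin{bmatrix}F(z)u\\u\end{bmatrix}
=\begin{bmatrix}G(z)u\\S(z)u\end{bmatrix},\qquad
\bU^*\begin{bmatrix}Z(z)^*H(z)^*y\\y\end{bmatrix}
=\begin{bmatrix}H(z)^*y\\S(z)^*y\end{bmatrix}.
\end{equation}
Two colligations with the same $\cU$ and $\cY$ are \emph{unitarily
equivalent} if they are intertwined by a unitary map between their state
spaces.

\begin{definition}\label{D:min}
A colligation $\bU$ is called
\begin{enumerate}
\item \emph{weakly isometric} if $\bU$ preserves the norms of the vectors
$F(z)u\oplus u$, \emph{weakly coisometric} if $\bU^*$ preserves the norms
of the vectors $Z(z)^*H(z)^*y\oplus y$, and \emph{weakly unitary} if it is
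both;
\item \emph{observable}, \emph{controllable} or \emph{strongly
controllable} if $\cX$ is spanned by the ranges of the $H(z)^*$, of the
$G_j(z)$, or of the $F(z)$, respectively;
\item \emph{closely connected} if $\cX$ is spanned by the ranges of the
$H(z)^*$ and the $G_j(z)$, and \emph{strongly closely connected} if it is
spanned by the ranges of the $H(z)^*$ and the $F(z)$.
\end{enumerate}
\end{definition}

A contraction is isometric on the closed span of the vectors whose norms
it preserves, so (1) agrees with the definition in \cite{BB}. An
\emph{Agler decomposition} of $S$ is a positive
$\cL(\cY\oplus\cU^d)$-valued kernel
\[
\K(z,\zeta)=\begin{bmatrix}K_S(z,\zeta)&\Psi(z,\zeta)\\
\Psi(\zeta,z)^*&\Phi(z,\zeta)\end{bmatrix},\qquad
\Psi=[\Psi_1\ \cdots\ \Psi_d],\quad \Phi=[\Phi_{ij}]_{i,j=1}^d,
\]
such that $S(z)-S(\zeta)=\sum_j(z_j-\zeta_j)\Psi_j(z,\zeta)$ and
\begin{equation}\label{onecomp}
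I-S(z)^*S(\zeta)=\sum_{j}\Phi_{jj}(z,\zeta)
-\sum_{i,j}\bar z_i\zeta_j\Phi_{ij}(z,\zeta).
\end{equation}
A positive kernel $\Phi$ satisfying \eqref{onecomp} will be called a
\emph{one-component decomposition} of $S$. A weakly unitary realization
$\bU$ of $S$ produces an Agler decomposition $\K_\bU$ through
\begin{equation}\label{KU}
K_S=H(z)H(\zeta)^*,\qquad \Psi_j=H(z)G_j(\zeta),\qquad
\Phi_{ij}=G_i(z)^*G_j(\zeta).
\end{equation}
Ball and Bolotnikov proved the following substitute for Theorem
\ref{T:disk}.

\begin{theorem}[{\cite[Lemma 4.10 and Theorem 4.11]{BB}}]\label{T:BB}
Let $\K$ be an Agler decomposition of $S$. It determines subspaces
$\cD\subset\cH(\K)^d$, $\cR\subset\cH(\K)$ and a unitary
$V\colon\cD\oplus\cY\to\cR\oplus\cU$ with the following property. The
weakly unitary closely connected realizations $\bU$ of $S$ with
$\K_\bU=\K$ are, up to unitary equivalence, the colligations on $\cH(\K)$
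given by $\bU^*=V\oplus X$, where $X\colon\cD^\perp\to\cR^\perp$ is an
arbitrary contraction. For each of them, $\cR$ is spanned by the ranges of
the $H(z)^*$ and the $F(z)$.
\end{theorem}

These are the \emph{two-component canonical functional model} (t.c.f.m.)
colligations. We call $\K$ \emph{exact} if $\cD^\perp=\{0\}$ and
$\cR^\perp=\{0\}$. In that case there is just one t.c.f.m.\ colligation
and it is unitary, as on the disk. By Theorem \ref{T:BB}, $\K_\bU$ is
exact whenever $\bU$ is unitary and strongly closely connected.

Theorem \ref{T:BB} does not say when a unitary model exists or when $\K$
is unique. The uniqueness question, and the problem of listing all Agler
decompositions, are raised in \cite[Remark 5.6]{BB}. For the bidisk such
questions were studied by Bickel and Knese \cite{BK}.

As for operator models, the characteristic function $\theta_T$ classifies
the commutative row contractions $T$ that are completely noncoisometric
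(c.n.c.) \cite{BES,Pop}. In \cite{BB}, the pair $(\theta_T,\K_T)$ was
shown to classify those that are strongly closely connected, and a triple
$(\theta_T,\K_T,X_T)$ those that are closely connected. The later de
Branges--Rovnyak models of Martin and Ramanantoanina \cite{MR} and of
Martin and Sampat \cite{MS} allow noncommuting tuples, but remain within
the c.n.c.\ class. Ball and Vinnikov \cite{BV} classify completely
nonunitary row contractions by noncommutative data, equivalent to an
infinite list of moments. The problem of recognizing characteristic
functions of commutative row contractions was taken up in
\cite[Section 5]{BBFb} and \cite[Theorem 5.7]{BB}.

We obtain the following results. Following Jury and Martin
\cite{JM1,JM2}, call $S$ \emph{column extreme} if
$\sbm{S\\a}\in\cS_d(\cU,\cY\oplus\C)$ forces $a=0$.
\begin{enumerate}
\item The Agler decomposition of $S$ is unique if and only if $S$ is
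column extreme. If $S$ is not column extreme, it has a continuum of exact
decompositions. The function $S$ fails to have a closely connected unitary
realization precisely when it is column extreme and the equation
$\sum z_jh_j=0$ has a nonzero solution in $\cH(K_S)^d$ (Theorem
\ref{T:main}).
\item Every commutative row contraction is strongly closely connected, so
$(\theta_T,\K_T)$ is a complete unitary invariant with no hypothesis on
$T$. Finitely many moments suffice (Theorem \ref{T:inv}).
\item Up to zero columns, a pure $S$ is the characteristic function of a
commutative row contraction if and only if the backward shift on
$\cH(K_S)$ satisfies a matrix von Neumann inequality for the form
$\|f\|^2_{\cH(K_S)}-\|f\|^2_{\cH_\cY(k_d)}$. All the corresponding row
contractions are obtained from spherical isometric liftings (Theorem
\ref{T:char}).
\end{enumerate}

Section \ref{S:co} describes the weakly coisometric realizations of $S$ by
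a free parameter. Section \ref{S:un} identifies the weakly unitary ones
among them, parametrizes the Agler decompositions, and proves (1).
Sections \ref{S:row} and \ref{S:char} contain the proofs of (2) and (3).

\section{Weakly coisometric realizations}\label{S:co}

Fix $S\in\cS_d(\cU,\cY)$ and write $\cH=\cH(K_S)$ and
$K_\zeta=K_S(\cdot,\zeta)$. By the definition of $K_S$, the map
\[
V_0\colon Z(\zeta)^*K_\zeta y\oplus y\mapsto K_\zeta y\oplus S(\zeta)^*y
\]
extends to a unitary between the closed spans
$\cD_0\subset\cH^d\oplus\cY$ and $\cR_0\subset\cH\oplus\cU$ of these
vectors. By the reproducing property, the orthogonal complements of
$\cD_0$ and $\cR_0$ are
\begin{align*}
\Delta&=\Big\{h\in\cH^d:\ \sum_jz_jh_j(z)\equiv0\Big\},\\
\Delta_*&=\{f\oplus u\in\cH\oplus\cU:\ f(z)+S(z)u\equiv0\}.
\end{align*}
This isometry comes from \cite{BTV,BBFa}. Coupling it with a free
parameter, as we do next, is a standard device of extension theory
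\cite{AG}.

Let $\bW\colon\cX'\oplus\Delta_*\to\cX'^d\oplus\Delta$ be a colligation.
Denote the function it realizes by $\cE$, and its functions $F,G$ by
$F_\bW,G_\bW$. Put $\cX=\cH\oplus\cX'$ and
\[
\bU_\bW=V_0^*\oplus\bW\colon\ \cR_0\oplus(\cX'\oplus\Delta_*)\to
\cD_0\oplus(\cX'^d\oplus\Delta).
\]
This is a colligation from $\cX\oplus\cU$ to $\cX^d\oplus\cY$.

\begin{lemma}\label{L:couple}
The colligation $\bU_\bW$ is a weakly coisometric realization of $S$, and
$H(z)(f\oplus x')=f(z)$. Every weakly coisometric realization of $S$ is
unitarily equivalent to some $\bU_\bW$.
\end{lemma}

\begin{proof}
Since $\bU_\bW^*$ extends $V_0$, we have
$A^*Z(\zeta)^*K_\zeta y+C^*y=K_\zeta y$, that is,
$H(\zeta)^*y=K_\zeta y$. Comparing the definition of $V_0$ with
\eqref{traj} proves the first assertion.

If $\bU$ is a weakly coisometric realization of $S$, taking inner products
in the second identity of \eqref{traj} gives
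$H(z)H(\zeta)^*=K_S(z,\zeta)$. We may therefore identify
$\bigvee H(\zeta)^*\cY$ with $\cH$ by $H(\zeta)^*y\mapsto K_\zeta y$, and
then $\bU^*$ extends $V_0$. A contraction that is isometric on a subspace
maps its orthogonal complement into the orthogonal complement of its
image. Hence $\bU=V_0^*\oplus\bW$ for a contraction $\bW$.
\end{proof}

For $\bU_\bW$, let $G^\circ$ and $G'$ be the components of $G$ in $\cH^d$
and $\cX'^d$, and define $e(z)\in\cL(\cU,\Delta_*)$ by
\[
e(z)u=P_{\Delta_*}(F(z)u\oplus u)
=P_{\Delta_*}(Z(z)G^\circ(z)u\oplus u).
\]
The density statement in the next lemma is what allows us to transfer
minimality properties between $\bW$ and $\bU_\bW$.

\begin{lemma}\label{L:dense}
For every $z\in\B^d$, the operator $e(z)$ has dense range, and
\begin{equation}\label{factor}
G'(z)=G_\bW(z)e(z),\qquad P_\Delta G^\circ(z)=\cE(z)e(z).
\end{equation}
\end{lemma}

\begin{proof}
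The part of the first identity in \eqref{traj} that involves $\bW$ is
\[
\bW\big(Z(z)G'(z)u\oplus e(z)u\big)=G'(z)u\oplus P_\Delta G^\circ(z)u.
\]
Solving the top row for $G'(z)u$ and substituting in the bottom row gives
\eqref{factor}.

Let $\delta=f\oplus v\in\Delta_*$ be orthogonal to $\Ran e(z)$, so that
$F(z)^*f=-v$. Put $x=(I-A^*Z(z)^*)^{-1}f$. Since
$F(z)=(I-Z(z)A)^{-1}Z(z)B$, we have $B^*Z(z)^*x=-v$. Therefore
\begin{equation}\label{key}
\bU_\bW^*(Z(z)^*x\oplus0)=(x\oplus0)-\delta.
\end{equation}
Take the inner product of \eqref{key} with
$K_\zeta y\oplus S(\zeta)^*y\in\cR_0$. This vector is orthogonal to
$\delta$, and $\bU_\bW$ maps it to $Z(\zeta)^*K_\zeta y\oplus y$. We get
$\langle\zeta,z\rangle\langle x,K_\zeta y\rangle=\langle x,K_\zeta
y\rangle$. Thus $x\perp\cH$, and so $x\oplus0\perp\delta$. Taking norms in
\eqref{key} now gives $\|x\|^2+\|\delta\|^2\le|z|^2\|x\|^2$, whence
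$\delta=0$.
\end{proof}

The next lemma is due to Jury and Martin; see \cite{JM1} for scalar $S$
and \cite{JM2} for the operator-valued free version. We include a short
proof in the form we need.

\begin{lemma}\label{L:CE}
The function $S$ is column extreme if and only if $\Delta_*=\{0\}$.
\end{lemma}

\begin{proof}
Let $\delta=f\oplus v\in\Delta_*$ be a unit vector. Then $v\neq0$, because
$f=-Sv$. Take $\cX'=\{0\}$ and $\bW=0$, and append to $\bU_\bW$ the row
$\langle\,\cdot\,,\delta\rangle$. The result is a contraction, and it
realizes a function $\sbm{S\\a}$ with $a(0)u=\langle u,v\rangle$. So $S$
is not column extreme.

Conversely, let $\Delta_*=\{0\}$ and take a unitary realization of
$\sbm{S\\a}$. By \eqref{traj},
\[
\|F(z)u\|^2+\|u\|^2=\|G(z)u\|^2+\|S(z)u\|^2+|a(z)u|^2 .
\]
Deleting its last row leaves a coisometric realization of $S$ with the
same $F$ and $G$, which we may take to be $\bU_\bW$. Since $e=0$,
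\eqref{factor} gives $G'=0$. Thus $F(z)u\oplus u$ lies in
$\cH\oplus\cU=\cR_0$, where $\bU_\bW$ is isometric. By \eqref{traj} again,
$a(z)u=0$.
\end{proof}

\section{Weakly unitary and unitary realizations}\label{S:un}

We keep the notation of Section \ref{S:co}.

\begin{proposition}\label{P:dict}
The colligation $\bU_\bW$ is unitary, weakly unitary, closely connected or
strongly closely connected if and only if $\bW$ is, respectively, unitary,
weakly isometric, controllable or strongly controllable.
\end{proposition}

\begin{proof}
The first equivalence is clear. By \eqref{factor}, the component of
$F(z)u\oplus u$ in $\cX'\oplus\Delta_*$ is $F_\bW(z)e(z)u\oplus e(z)u$. So
$\bU_\bW$ preserves the norm of the former vector exactly when $\bW$
preserves the norm of the latter. As $e(z)$ has dense range for each $z$,
the second equivalence follows.

The ranges of the $H(z)^*$ span $\cH$. Hence $\bU_\bW$ is closely
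connected exactly when the ranges of the $G_{\bW,j}(z)e(z)$ span $\cX'$,
and strongly closely connected exactly when the ranges of the
$F_\bW(z)e(z)$ do. By density, the factor $e(z)$ can be dropped.
\end{proof}

This yields a description of all Agler decompositions. Given
$\cE\in\cS_d(\Delta_*,\Delta)$, let $[A_\cE(z)\ \ B_\cE(z)]$ be the top
block row of the contraction
$V_0^*\oplus\cE(z)\colon\cH\oplus\cU\to\cH^d\oplus\cY$, and put
\[
G^\cE(z)=(I-A_\cE(z)Z(z))^{-1}B_\cE(z),\qquad
e^\cE(z)u=P_{\Delta_*}\big(Z(z)G^\cE(z)u\oplus u\big).
\]

\begin{theorem}\label{T:param}
The formulas
\begin{equation}\label{param}
\begin{aligned}
\Psi_j(z,\zeta)u&=\big(G_j^\cE(\zeta)u\big)(z),\\
\Phi_{ij}(z,\zeta)&=G_i^\cE(z)^*G_j^\cE(\zeta)
+e^\cE(z)^*\Phi'_{ij}(z,\zeta)e^\cE(\zeta)
\end{aligned}
\end{equation}
define a bijection from the set of pairs $(\cE,\Phi')$, where
$\cE\in\cS_d(\Delta_*,\Delta)$ and $\Phi'$ is a one-component
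decomposition of $\cE$, onto the set of Agler decompositions of $S$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:BB}, Lemma \ref{L:couple} and Proposition \ref{P:dict},
the Agler decompositions of $S$ are the kernels $\K_{\bU_\bW}$ with $\bW$
weakly isometric and controllable. Taking inner products in \eqref{traj}
shows that, for such $\bW$, the kernel
$\Phi'_{ij}=G_{\bW,i}(z)^*G_{\bW,j}(\zeta)$ is a one-component
decomposition of $\cE$.

Every pair $(\cE,\Phi')$ arises in this way. Indeed, factor
$\Phi'_{ij}=g_i(z)^*g_j(\zeta)$ so that the ranges of the $g_j(z)$ span a
space $\cX'$, and let $g$ be the column of the $g_j$. By \eqref{onecomp},
the map $Z(z)g(z)\delta\oplus\delta\mapsto g(z)\delta\oplus\cE(z)\delta$
extends to an isometry. Its extension by zero is a weakly isometric
controllable realization $\bW$ of $\cE$ with $G_\bW=g$.

For any such $\bW$, \eqref{traj} and \eqref{factor} give
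\[
\big(V_0^*\oplus\cE(z)\big)\big(Z(z)G^\circ(z)u\oplus u\big)
=G^\circ(z)u\oplus S(z)u.
\]
Hence $G^\circ=G^\cE$ and $e=e^\cE$, and \eqref{KU} becomes \eqref{param}.

It remains to prove injectivity. The block $\Psi$ determines $G^\circ$,
and therefore $e$. Since $e(z)$ has dense range, \eqref{factor} then
determines $\cE$, and the second line of \eqref{param} determines $\Phi'$.
\end{proof}

To obtain exact decompositions we need a parameter $\bW$ that is unitary
and strongly controllable at the same time. We build one that is already
strongly controllable along a single complex line.

\begin{lemma}\label{L:W}
If $\Delta_*\neq\{0\}$, then for each unit vector $\lambda\in\C^d$ there
is a unitary strongly controllable colligation
$\bW_\lambda\colon\cX'\oplus\Delta_*\to\cX'^d\oplus\Delta$ whose
one-component decomposition satisfies
$\Phi'_{ij}(0,0)=\bar\lambda_i\lambda_jI$.
\end{lemma}

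\begin{proof}
Let $v$ be a unilateral shift of infinite multiplicity on a space $\cG$.
It is classical that $v^*$ has a cyclic vector \cite{Hal}; we recall the
argument. Let $f_0,f_1,\dots$ run through an orthonormal basis of
$\Ker v^*$, each basis vector occurring infinitely often. Put
$b_0=\sum_lv^lf_l/l!$ and $\cM=\bigvee_nv^{*n}b_0$. Suppose that $\cM$
contains $v^i\Ker v^*$ for all $i<m$. For $k\ge m$,
\[
k!\,v^{*(k-m)}b_0=\sum_{l\ge k-m}\frac{k!}{l!}\,v^{l-k+m}f_l .
\]
The terms with $l<k$ lie in $\cM$, the term with $l=k$ is $v^mf_k$, and
the sum of the others tends to $0$ as $k\to\infty$. Letting $k\to\infty$
with $f_k$ fixed shows that $v^m\Ker v^*\subset\cM$. By induction,
$\cM=\cG$.

Regard $b=b_0/\|b_0\|$ as an isometry from $\C$ into $\cG$, and put
$a=(I-bb^*)v^*$. Then $aa^*+bb^*=I$ and $\Ker a\supset\Ker v^*$. Moreover
$a^nb-v^{*n}b$ is a linear combination of the vectors $v^{*k}b$ with
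$k<n$, so $b$ is cyclic for $a$.

Let $\cX'=\cG\otimes\Delta_*$. The operator
$W_1=[a\otimes I\ \ b\otimes I]$ is a coisometry from $\cX'\oplus\Delta_*$
onto $\cX'$ with infinite-dimensional kernel. Since $d\ge2$, the space
$\cX'^{d-1}\oplus\Delta$ is infinite-dimensional too. Let $W_2$ be a
partial isometry with initial space $\Ker W_1$ and with this final space.
Then $\bW=\sbm{W_1\\W_2}$ is a unitary colligation, and
\[
F_\bW(t,0,\dots,0)=t(I-ta)^{-1}b\otimes I\qquad(|t|<1).
\]
The ranges of these operators span $\cX'$, so $\bW$ is strongly
controllable. As $b\otimes I$ is already isometric, $G_\bW(0)$ is the
column $(b\otimes I,0,\dots,0)$.

Finally, take a $d\times d$ unitary matrix $\rho$ with first column
$\lambda$, and put $\bW_\lambda=((\rho\otimes I_{\cX'})\oplus
I_\Delta)\bW$. Viewing $z$ as a row, we have
$F_{\bW_\lambda}(z)=F_\bW(z\rho)$ and
$G_{\bW_\lambda,j}(0)=\lambda_jb\otimes I$. The lemma follows.
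\end{proof}

We can now prove the main realization theorem.

\begin{theorem}\label{T:main}
Let $d\ge2$ and $S\in\cS_d(\cU,\cY)$.
\begin{enumerate}
\item If $S$ is column extreme, then it has exactly one Agler
decomposition and, up to unitary equivalence, exactly one weakly unitary
closely connected realization. This realization is $V_0^*$, with state
space $\cH(K_S)$. It is observable and isometric, and it is unitary if and
only if $\Delta=\{0\}$.
\item If $S$ is not column extreme, then it has a continuum of exact Agler
decompositions. Their t.c.f.m.\ colligations are pairwise inequivalent,
strongly closely connected, unitary realizations of $S$.
\end{enumerate}
In particular, $S$ has a closely connected unitary realization if and only
if $\Delta_*\ne\{0\}$ or $\Delta=\{0\}$. It has exactly one, up to unitary
equivalence, if and only if $\Delta_*=\{0\}$ and $\Delta=\{0\}$.
\end{theorem}

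\begin{proof}
(1) By Lemma \ref{L:CE}, $\Delta_*=\{0\}$. A colligation with zero input
space is controllable only if its state space is zero. By Lemma
\ref{L:couple} and Proposition \ref{P:dict}, the only weakly unitary
closely connected realization is therefore $V_0^*$. It maps $\cH\oplus\cU$
isometrically onto $\cD_0=(\cH^d\oplus\cY)\ominus\Delta$, and it is
observable by Lemma \ref{L:couple}. By Theorem \ref{T:BB}, the Agler
decomposition is unique as well.

(2) Now $\Delta_*\neq\{0\}$. By Lemma \ref{L:W} and Proposition
\ref{P:dict}, each $\bU_{\bW_\lambda}$ is unitary and strongly closely
connected, so its Agler decomposition is exact. Different complex lines
$\C\lambda$ give different values of $\Phi'(0,0)$, and hence different
decompositions by Theorem \ref{T:param}. Unitarily equivalent realizations
have the same decomposition, so these realizations are inequivalent.
\end{proof}

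\begin{example}
The word ``weakly'' in Theorem \ref{T:BB} cannot be removed even for
$S(z)=z_1$. Here
\[
K_S(z,\zeta)=\sum_{k\ge0}\Big(\frac{z_2\bar\zeta_2+\dots+z_d\bar\zeta_d}
{1-z_1\bar\zeta_1}\Big)^k,
\]
so $\cH(K_S)$ has an orthogonal basis consisting of $1$ and the monomials
that are not powers of $z_1$. Thus $z_1\notin\cH(K_S)$ and
$\Delta_*=\{0\}$, while $(z_2^2,-z_1z_2,0,\dots,0)\in\Delta$. Hence $z_1$
has no closely connected unitary realization. In contrast, $cz_1$ has a
continuum of them whenever $|c|<1$.
\end{example}

\begin{remark}
A scalar multiplier is column extreme if and only if it is an extreme
point of $\cS_d(\C,\C)$ \cite{JM1,Har}. So the scalar functions with a
unique Agler decomposition are exactly the extreme points of the Schur
class.
\end{remark}

\section{Commutative row contractions: unitary equivalence}\label{S:row}

Let $T=[T_1\ \cdots\ T_d]\colon\cX^d\to\cX$ be a contraction with
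commuting entries. Let $D_T=(I-T^*T)^{1/2}$ and $D_{T^*}=(I-TT^*)^{1/2}$,
and let $\cD_T$ and $\cD_{T^*}$ be the closures of their ranges. The
\emph{characteristic function} $\theta_T$ is the function realized by the
unitary colligation
\[
\bU_T=\begin{bmatrix}A&B\\C&D\end{bmatrix}
=\begin{bmatrix}T^*&D_T\\D_{T^*}&-T\end{bmatrix}\colon
\begin{bmatrix}\cX\\\cD_T\end{bmatrix}\to
\begin{bmatrix}\cX^d\\\cD_{T^*}\end{bmatrix}.
\]
We write $\K_T=\K_{\bU_T}$. In \cite{BB}, $T$ is called (strongly) closely
connected when $\bU_T$ is. Two functions $S$ and $\wt S$ \emph{coincide}
if $S=\alpha\wt S\beta^*$ for constant unitaries $\alpha,\beta$. The pairs
$(S,\K)$ and $(\wt S,\wt\K)$ \emph{coincide jointly} if, in addition,
$\K=\gamma\wt\K\gamma^*$ with
$\gamma=\alpha\oplus\beta\oplus\dots\oplus\beta$.

Commutativity forces $\Ker T$ to be large, in the following quantitative
sense.

\begin{lemma}\label{L:koszul}
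For every $x\in\cX$,
\begin{equation}\label{koszul}
\|x\|^2\le\|D_{T^*}x\|^2+\frac2{d-1}\sum_{i=1}^d\|P_{\Ker T}\cI_ix\|^2 .
\end{equation}
Consequently the row $[C^*\ B_1\ \cdots\ B_d]$ maps onto $\cX$. If
$TT^*=I$, then $\dim\Ker T=(d-1)\dim\cX$.
\end{lemma}

\begin{proof}
Put $y_j=T_j^*x$. For fixed $i$, let $s_i=\sum_{j\ne i}\|y_j\|^2$ and
\[
h_i=\sum_{j\ne i}(\cI_iT_jy_j-\cI_jT_iy_j).
\]
Since $T_iT_j=T_jT_i$, we have $h_i\in\Ker T$. Also
$\langle\cI_ix,h_i\rangle=s_i$ and
\[
\|h_i\|^2=\Big\|\sum_{j\ne i}T_jy_j\Big\|^2+\sum_{j\ne i}\|T_iy_j\|^2
\le2s_i.
\]
By the Cauchy--Schwarz inequality, $\|P_{\Ker T}\cI_ix\|^2\ge s_i/2$.
Summing over $i$ and using
$\sum_is_i=(d-1)\|T^*x\|^2=(d-1)(\|x\|^2-\|D_{T^*}x\|^2)$ gives
\eqref{koszul}.

The self-adjoint operator $D_T$ is the identity on $\Ker T$, so
$\|P_{\Ker T}\cI_ix\|\le\|D_T\cI_ix\|=\|B_i^*x\|$. The adjoint of
$[C^*\ B_1\ \cdots\ B_d]$ is therefore bounded below, and the row is onto.

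If $TT^*=I$, then \eqref{koszul} gives an injection of $\cX$ into
$(\Ker T)^d$. This proves the last assertion when $\dim\cX=\infty$. When
$\dim\cX<\infty$, it follows from the surjectivity of $T$.
\end{proof}

The constant $2/(d-1)$ is best possible. If $T$ is the $d$-shift
$(M_{z_1},\dots,M_{z_d})$ on $\cH_\C(k_d)$ and $x=z_1$, then
$P_{\Ker T}=I-T^*T$ and equality holds in \eqref{koszul}.

\begin{theorem}\label{T:inv}
Let $d\ge2$. Every commutative row contraction $T$ is strongly closely
connected. The decomposition $\K_T$ is exact, and $\bU_T$ is unitarily
equivalent to its unique t.c.f.m.\ colligation. For any two commutative
row contractions $T$ and $\wt T$, the following are equivalent.
\begin{enumerate}
\item $T$ and $\wt T$ are unitarily equivalent.
\item $(\theta_T,\K_T)$ and $(\theta_{\wt T},\K_{\wt T})$ coincide
jointly.
\item There are unitaries $\alpha\colon\cD_{\wt T^*}\to\cD_{T^*}$ and
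$\beta\colon\cD_{\wt T}\to\cD_T$ that intertwine the finitely many
operators
\begin{equation}\label{moments}
D,\quad CB_j,\quad B_i^*B_j,\quad CA_kB_j,\quad B_i^*A_kB_j
\qquad(1\le i,j,k\le d)
\end{equation}
with their counterparts for $\wt T$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $C^*=H(0)^*$ and $B_j=(\partial F/\partial z_j)(0)$. By Lemma
\ref{L:koszul}, $\bU_T$ is strongly closely connected. It is also unitary,
so the assertions about $\K_T$ follow from Theorem \ref{T:BB}.

(1)$\Rightarrow$(2). If a unitary $\Omega$ satisfies
$\Omega\wt T_j=T_j\Omega$, take for $\alpha$ and $\beta$ the restrictions
of $\Omega$ and $\Omega\oplus\dots\oplus\Omega$.

(2)$\Rightarrow$(3). Since $G_j(0)=B_j$ and
$(\partial G_k/\partial\zeta_j)(0)=A_kB_j$, the operators \eqref{moments}
are
\[
\theta_T(0),\quad\Psi_j(0,0),\quad\Phi_{ij}(0,0),\quad
\frac{\partial\Psi_k}{\partial\zeta_j}(0,0),\quad
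\frac{\partial\Phi_{ik}}{\partial\zeta_j}(0,0).
\]

(3)$\Rightarrow$(1). Use $\alpha$ and $\beta$ to identify the input and
output spaces, so that the operators \eqref{moments} are the same for both
colligations. Then $CC^*=I-DD^*=\wt C\wt C^*$ as well. Thus the rows
$[C^*\ B_1\ \cdots\ B_d]$ and $[\wt C^*\ \wt B_1\ \cdots\ \wt B_d]$ have
the same Gram matrix. Both are onto, so there is a unitary $\Omega$ with
$\Omega C^*=\wt C^*$ and $\Omega B_j=\wt B_j$.

Applying $\wt C$ or $\wt B_i^*$ to $\Omega A_kB_j-\wt A_k\wt B_j$ gives
zero, by \eqref{moments}. Hence
$\Omega A_kB_j=\wt A_k\wt B_j=\wt A_k\Omega B_j$. Unitarity of the
colligations gives $A_kC^*=-B_kD^*$ and $\wt A_k\wt C^*=-\wt B_kD^*$, so
also $\Omega A_kC^*=\wt A_k\Omega C^*$. The ranges of $C^*$ and the $B_j$
span $\cX$, and we conclude that $\Omega T_k^*=\wt T_k^*\Omega$.
\end{proof}

\begin{remark}
The first derivatives in \eqref{moments} cannot be omitted. A point
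$\lambda\in\partial\B^d$ is a row contraction on $\C$, and $\lambda$ and
$-\lambda$ are inequivalent. Yet they have the same $D_T$ and
$\cD_{T^*}=\{0\}$, hence the same $\theta_T(0)$ and $\K_T(0,0)$.
\end{remark}

\begin{remark}
The possibility that $\theta_T$ has a unique Agler decomposition whenever
$T$ is c.n.c.\ is mentioned in \cite[Remark 5.6]{BB}. This is not so. The
$d$-shift is c.n.c., and its characteristic function is the zero function
on a nonzero space $\cD_T$. Thus part (2) of Theorem \ref{T:main} applies.
\end{remark}

\section{Characteristic functions of commutative row contractions:
coincidence}\label{S:char}

We now ask which functions occur as $\theta_T$, and how much of $T$ is
determined by $\theta_T$ alone. A function $S\in\cS_d(\cU,\cY)$ is
\emph{pure} if $\|S(0)u\|<\|u\|$ for $u\ne0$, or equivalently if
$K_S(0,0)$ is injective. Put
\[
\cU_S^0=\{u\in\cU:\ S(z)u\equiv0\}.
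\]
We say that $S$ and $\wt S$ \emph{coincide weakly} if
$K_S=\alpha K_{\wt S}\alpha^*$ for a unitary $\alpha$. In that case
$\wt S(\zeta)^*\alpha^*y\mapsto S(\zeta)^*y$ defines a unitary from
$(\cU^0_{\wt S})^\perp$ onto $(\cU^0_S)^\perp$. Hence weak coincidence is
coincidence up to zero columns, and
\begin{equation}\label{weak}
S,\wt S\text{ coincide}\iff
S,\wt S\text{ coincide weakly and }\dim\cU_S^0=\dim\cU^0_{\wt S}.
\end{equation}

Let $R_j=M_{z_j}^*$ be the backward shifts on $\cH_\cY(k_d)$. In
multi-index notation, $\|z^ny\|^2=\frac{n!}{|n|!}\|y\|^2$ and
$R_j(z^ny)=\frac{n_j}{|n|}z^{n-e_j}y$ for $n_j\geq1$. It follows that
\begin{equation}\label{DA}
\sum_j\|R_jf\|^2_{\cH_\cY(k_d)}=\|f\|^2_{\cH_\cY(k_d)}-\|f(0)\|^2,
\qquad f(z)=\sum_n\frac{|n|!}{n!}(R^nf)(0)z^n.
\end{equation}
On $\cH=\cH(K_S)$ consider the nonnegative form
\[
q(f)=\|f\|_\cH^2-\|f\|^2_{\cH_\cY(k_d)}=\|Jf\|_\cH^2,
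\]
where $J$ is a positive operator on $\cH$, and let $\cK$ be the closure of
$\Ran J$. We extend $q$ to $\cH^m$ by adding over the components.

By \cite{BBFb}, $S$ has a weakly coisometric realization with commuting
$A_j$ if and only if
\begin{equation}\label{BBF}
R_j\cH\subset\cH\quad\text{and}\quad
\sum_j\|R_jf\|_\cH^2\le\|f\|_\cH^2-\|f(0)\|^2\qquad(f\in\cH).
\end{equation}
By \eqref{DA}, the inequality in \eqref{BBF} says that
$\sum_jq(R_jf)\le q(f)$. When \eqref{BBF} holds, the formula
$Y_jJf=JR_jf$ thus defines a commuting tuple $Y$ on $\cK$ with
$\sum_jY_j^*Y_j\le I$.

\begin{definition}
A \emph{lifting} of $Y$ is a commuting tuple $N$ on a space
$\cK\oplus\cX'$ such that $\sum_jN_j^*N_j=I$ and
\[
N_j=\begin{bmatrix}Y_j&0\\\Gamma_j&N_j'\end{bmatrix}.
\]
Given a lifting, we define a tuple $T_N$ on $\cH\oplus\cX'$ and a number
$\nu(N)\le\infty$ by
\[
T_{N,j}^*=\begin{bmatrix}R_j|_\cH&0\\\Gamma_jJ&N_j'\end{bmatrix},\qquad
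\nu(N)=\dim\big(\Ker T_N\cap(\Delta\oplus\cX'^d)\big).
\]
\end{definition}

We use two known theorems. By Athavale \cite{Ath}, a commuting tuple with
$\sum N_j^*N_j=I$ extends to a commuting normal tuple with the same
property. By Arveson's dilation theorem \cite[Corollary 7.7]{Pau}, if a
commuting tuple $Y$ on $\cK$ satisfies $\|P(Y)\|\le\|P\|_\infty$ for all
matrix polynomials $P$, then there is such a normal tuple $\widehat N$ on
a larger space with $Y^n=P_\cK\widehat N^n|_\cK$ for all $n$. Here
$\|P\|_\infty=\sup_{z\in\B^d}\|P(z)\|$.

\begin{lemma}\label{L:vN}
Suppose that $R_j\cH\subset\cH$ for all $j$. Then \eqref{BBF} holds and
$Y$ has a lifting if and only if
\begin{equation}\label{vN}
q(P(R)f)\le\|P\|_\infty^2\,q(f)
\end{equation}
for every matrix polynomial $P$ and every $f\in\cH^m$, where $m$ is the
number of columns of $P$.
\end{lemma}

\begin{proof}
Taking for $P$ the column of coordinate functions, we see that \eqref{vN}
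implies \eqref{BBF}. Under \eqref{BBF}, condition \eqref{vN} says that
$\|P(Y)\|\le\|P\|_\infty$. If $Y$ has a lifting $N$, then $P(Y)$ is a
compression of $P(N)$, and this inequality follows from Athavale's
theorem.

Conversely, let $\widehat N$ be as in Arveson's theorem and let $N$ be its
restriction to $\bigvee_n\widehat N^n\cK$. For $x\in\cK$ we have
$P_\cK N_jN^nx=Y_jY^nx=Y_jP_\cK N^nx$. Thus $P_\cK N_j=Y_jP_\cK$, and $N$
is a lifting.
\end{proof}

\begin{lemma}\label{L:pairs}
\textup{(1)} Let $T$ be a commutative row contraction on $\cX$, and let
$C\in\cL(\cX,\cY)$ satisfy $C^*C=I-TT^*$. Put $H(z)=C(I-Z(z)T^*)^{-1}$. If
$H(z)H(\zeta)^*=K_S(z,\zeta)$, then \eqref{BBF} holds and $T$ is unitarily
equivalent to $T_N$ for some lifting $N$.

\textup{(2)} If \eqref{BBF} holds and $N$ is a lifting, then $T_N$ is a
commutative row contraction. The operator $C(f\oplus x')=f(0)$ satisfies
$C^*C=I-T_NT_N^*$, and the corresponding function $H$ is given by
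$H(z)(f\oplus x')=f(z)$.
\end{lemma}

\begin{proof}
(1) As in Lemma \ref{L:couple}, identify $\cX$ with $\cH\oplus\cX'$ so
that $H(z)(f\oplus x')=f(z)$. By commutativity,
\begin{equation}\label{Hexp}
H(z)x=\sum_n\frac{|n|!}{n!}\,CT^{*n}x\,z^n .
\end{equation}
Comparing coefficients gives $H(\cdot)T_j^*x=R_j(H(\cdot)x)$. Therefore
$\cH$ is $R_j$-invariant and
$T_j^*=\sbm{R_j|_\cH&0\\\Lambda_j&N_j'}$ for some operators $\Lambda_j$
and $N_j'$. Subtract the first identity in \eqref{DA} from
$\|T^*x\|^2=\|x\|^2-\|Cx\|^2$, where $x=f\oplus x'$. The result is
\begin{equation}\label{balance}
\sum_j\|JR_jf\|^2+\sum_j\|\Lambda_jf+N_j'x'\|^2=\|Jf\|^2+\|x'\|^2 .
\end{equation}
With $x'=0$ this gives \eqref{BBF}, and it shows that
$\Lambda_j=\Gamma_jJ$ for bounded operators $\Gamma_j\colon\cK\to\cX'$.
The operators $N_j=\sbm{Y_j&0\\\Gamma_j&N_j'}$ satisfy
\begin{equation}\label{inter}
N_j(J\oplus I)=(J\oplus I)T_j^*.
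\end{equation}
Since $J\oplus I$ has dense range in $\cK\oplus\cX'$, the $N_j$ commute,
and \eqref{balance} says that $\sum N_j^*N_j=I$.

(2) The $R_j$ are bounded on $\cH$ by \eqref{BBF}, and $T=T_N$ satisfies
\eqref{inter}. The top block row of $T_i^*T_j^*-T_j^*T_i^*$ vanishes
because the $R_j$ commute. The bottom block row vanishes by \eqref{inter},
because the $N_j$ commute. Identity \eqref{balance} holds with
$\Lambda_j=\Gamma_jJ$, and adding \eqref{DA} to it gives $TT^*+C^*C=I$.
Finally, $CT^{*n}(f\oplus x')=(R^nf)(0)$, so \eqref{Hexp} and \eqref{DA}
give $H(z)(f\oplus x')=f(z)$.
\end{proof}

\begin{theorem}\label{T:char}
Let $d\ge2$ and $S\in\cS_d(\cU,\cY)$. Then $S$ coincides weakly with the
characteristic function of a commutative row contraction if and only if
$S$ is pure, $\cH(K_S)$ is invariant under $R_1,\dots,R_d$, and \eqref{vN}
holds. In this case:
\begin{enumerate}
\item The commutative row contractions whose characteristic functions
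coincide weakly with $S$ are, up to unitary equivalence, exactly the
tuples $T_N$, where $N$ is a lifting of $Y$.
\item The function $\theta_{T_N}$ coincides with $S$ if and only if
$\nu(N)=\dim\cU_S^0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $K_S=\alpha K_{\theta_T}\alpha^*$ with $\alpha$ unitary. Then
$K_S(0,0)=\alpha(D_{T^*}^2|_{\cD_{T^*}})\alpha^*$ is injective, so $S$ is
pure. By \eqref{KU}, Lemma \ref{L:pairs}(1) applies with
$C=\alpha D_{T^*}$. It shows that \eqref{BBF} holds and that $T$ is
unitarily equivalent to some $T_N$. Lemma \ref{L:vN} then gives
\eqref{vN}.

Conversely, suppose that the three conditions hold. Liftings exist by
Lemma \ref{L:vN}. Let $N$ be any lifting, let $T=T_N$, and let $C$ be as
in Lemma \ref{L:pairs}(2). Then $C^*C=D_{T^*}^2$, and $CC^*=K_S(0,0)$ is
injective. By polar decomposition, $C=\alpha D_{T^*}$ with a unitary
$\alpha\colon\cD_{T^*}\to\cY$. Hence
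$K_S(z,\zeta)=H(z)H(\zeta)^*=\alpha K_{\theta_T}(z,\zeta)\alpha^*$. This
proves the characterization and (1).

For (2), write $\alpha\theta_T(z)u=-\alpha Tu+H(z)Z(z)D_Tu$. Every
$u\in\Ker T$ lies in $\cD_T$ and satisfies $D_Tu=u$. So
$\theta_T(z)u\equiv0$ if and only if $Tu=0$ and $H(z)Z(z)u\equiv0$. For
$u=(f_j\oplus x_j')_{j=1}^d$, the latter condition reads
$\sum z_jf_j(z)\equiv0$. Thus
\begin{equation}\label{null}
\cU^0_{\theta_T}=\Ker T\cap(\Delta\oplus\cX'^d),
\end{equation}
and (2) follows from \eqref{weak}.
\end{proof}

By \eqref{Hexp}, the largest subspace that is invariant under all
$T_{N,j}^*$ and annihilated by $D_{T_N^*}$ is $\cX'$. So $T_N$ is c.n.c.\
exactly when $\cX'=\{0\}$.

In many cases the liftings can be eliminated from the criterion for
coincidence. Assume \eqref{BBF}, and let $r$ be the rank of
$I-\sum Y_j^*Y_j$. Equivalently, $r$ is the rank of the form
$\|f\|_\cH^2-\|f(0)\|^2-\sum\|R_jf\|^2_\cH$. Let $T_0$ be the row
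contraction on $\cH$ with $T_{0,j}^*=R_j|_\cH$, and put
$\nu_0=\dim(\Ker T_0\cap\Delta)$.

\begin{corollary}\label{C:exact}
Let $S$ be pure, let $\cH(K_S)$ be invariant under $R_1,\dots,R_d$, and
let \eqref{vN} hold.
\begin{enumerate}
\item If $\dim\cU_S^0=\infty$, then $S$ coincides with the characteristic
function of a commutative row contraction.
\item If $r=0$, then it does so if and only if
$\dim\cU_S^0=\nu_0+(d-1)k$ for some $k\in\{0,1,\dots,\infty\}$. The
corresponding tuples are the direct sums of $T_0$ with an arbitrary
commutative row coisometry on a space of such a dimension $k$.
\item If $0<r<\infty$, then it does so if and only if
$\dim\cU_S^0=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\Gamma$ and $N'$ for the columns formed by the $\Gamma_j$ and the
$N'_j$. Then $\Gamma^*\Gamma=I-\sum Y_j^*Y_j$, and $N'^*$ is a commutative
row coisometry. By Lemma \ref{L:koszul},
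$\dim\Ker N'^*=(d-1)\dim\cX'$. Also, by the definition of $T_N$,
\begin{equation}\label{contain}
\Ker N'^*\cap\Ker\Gamma^*\subset\Ker T_N\cap\cX'^d .
\end{equation}

(1) Add to any lifting the direct summand $(I,0,\dots,0)$ on $\ell^2$. By
\eqref{contain}, the new lifting has $\nu=\infty$.

(2) Here $\Gamma=0$, so the liftings are the direct sums $N=Y\oplus N'$.
Then $T_N=T_0\oplus N'^*$ and $\nu(N)=\nu_0+(d-1)\dim\cX'$.

(3) Let $N$ be any lifting. If $\cX'$ were finite-dimensional, it would be
a finite-dimensional invariant subspace for the normal extension of $N$.
It would then reduce that extension, forcing $\Gamma=0$ and $r=0$. Hence
$\Ker N'^*$ is infinite-dimensional. Since $\Gamma$ has finite rank,
\eqref{contain} gives $\nu(N)=\infty$.
\end{proof}

The dimension condition for $k=0$ appears as a necessary condition in
\cite[Theorem 5.7]{BB}. The theorem of \cite{BES} compares a c.n.c.\ tuple
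only with other c.n.c.\ tuples. We can now say when that restriction is
superfluous.

\begin{corollary}\label{C:cnc}
Let $T$ be a c.n.c.\ commutative row contraction. Then $\theta_T$
determines $T$ up to unitary equivalence among \emph{all} commutative row
contractions if and only if $\dim\cU^0_{\theta_T}<\infty$.
\end{corollary}

\begin{proof}
Let $S=\theta_T$. Then $T$ is equivalent to some $T_N$ with $\cX'=\{0\}$.
Hence $N=Y$, $r=0$, $T_N=T_0$ and $\nu_0=\dim\cU_S^0$. In Corollary
\ref{C:exact}(2), the only admissible value of $k$ is $0$ if
$\nu_0<\infty$. If $\nu_0=\infty$, every $k$ is admissible, and the tuples
with $k>0$ are not c.n.c.
\end{proof}

\begin{example}
Condition \eqref{vN} is strictly stronger than \eqref{BBF}. For $k\ge1$,
let $S_k$ be the row with entries $2^{-1/2}$ and $(k!/(2\,n!))^{1/2}z^n$,
$|n|=k$. It is pure, and
\[
S_k(z)S_k(\zeta)^*=\tfrac12\big(1+\langle z,\zeta\rangle^k\big),\qquad
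K_{S_k}(z,\zeta)=\tfrac12\sum_{m<k}\langle z,\zeta\rangle^m .
\]
Thus $\cH$ consists of the polynomials of degree less than $k$, and $q$ is
the square of the Drury--Arveson norm. By \eqref{DA}, condition
\eqref{BBF} holds with $r=1$.

For $k=1$ we have $Y=0$, so \eqref{vN} holds. The function $S_1$ becomes
the characteristic function of a commutative row contraction after
infinitely many zero columns are added, but not after finitely many.

For $k\ge2$, take $P(z)=[z_1\ \cdots\ z_d]$ and let $f\in\cH^d$ be the
column $(z_1,\dots,z_d)$. Then $\|P\|_\infty=1$ and $P(R)f=d$, so
$q(P(R)f)=d^2>d=q(f)$. Hence $S_k$ does not coincide even weakly with such
a characteristic function.
\end{example}

\begin{example}\label{E:Hardy}
A tuple that is not c.n.c.\ can have a characteristic function with no
zero columns. Let $Q$ be the projection of $L^2(\partial\B^d)$ onto the
Hardy space $H^2$. Let $\cX$ be the closure of $\sum_j\bar z_jH^2$; it
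contains $H^2$. Give $\cX$ the norm $\|x\|_*^2=\|x\|^2+\|x-Qx\|^2$, and
let $T_j^*$ be multiplication by $z_j$ on $(\cX,\|\cdot\|_*)$. Since
$(I-Q)z_jQ=0$,
\[
\|x\|_*^2-\sum_j\|z_jx\|_*^2=\sum_j\|Qz_j(x-Qx)\|^2 .
\]
So $T$ is a commutative row contraction. The right side vanishes only when
$x-Qx$ is orthogonal to every $\bar z_jH^2$, that is, when $x\in H^2$.
Thus $\Ker D_{T^*}=H^2$. This space is invariant under the $T_j^*$, so $T$
is not c.n.c.

Let $u=(u_j)\in\cU^0_{\theta_T}$. The constant and linear terms of
$\theta_T(z)u$ give $Tu=0$ and $u_j\in H^2$. Then
$\sum_j\langle u_j,z_jx\rangle_{L^2}=0$ for all $x\in\cX$, and so
$\sum_j\bar z_ju_j=0$ on the sphere. Averaging over the circle action
shows that the homogeneous parts of the $u_j$ of any fixed degree satisfy
the same relation. By homogeneity they satisfy it on all of $\C^d$, so
they vanish. Hence $\cU^0_{\theta_T}=\{0\}$.
\end{example}

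The table collects the classification results for commutative row
contractions when $d\ge2$.
\[
\begin{array}{l|l|l}
\text{class of }T&\text{invariant}&\text{determines $T$ among}\\\hline
\text{c.n.c. \cite{BES}}&\theta_T&\text{c.n.c. commutative tuples}\\
\text{c.n.c., }\dim\cU^0_{\theta_T}<\infty&\theta_T
&\text{all commutative tuples}\\
\text{arbitrary}&(\theta_T,\K_T),\text{ or the list \eqref{moments}}
&\text{all commutative tuples}
\end{array}
\]
One case is less explicit than the others. When $r=\infty$ and
$\dim\cU_S^0<\infty$, Theorem \ref{T:char} decides weak coincidence in
terms of $\cH(K_S)$ alone, but its criterion for coincidence still refers
to the liftings of $Y$. By Corollary \ref{C:exact}, the function in
Example \ref{E:Hardy} falls under this case. We do not have a criterion
there that avoids the liftings.

\end{document}
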